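\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}\mspace{1mu}}
\newcommand\rme{\mathrm{e}}
\newcommand\Id{\mathrm{Id}}
\newcommand\one{\mathbf{1}}
\newcommand\meas{\operatorname{meas}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\av[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Non-integrability of the discrete nonlinear Schr\"odinger equation on finite graphs}
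\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the cubic discrete nonlinear Schr\"odinger equation, focusing or defocusing, is non-integrable on every finite connected graph with at least three vertices, for all values of the couplings. Every $C^1$ first integral is dependent on the energy and the norm on a set of positive measure, so there is no additional real-analytic or meromorphic integral. The proof uses the variational equations along invariant tori and a positivity property of three-site subsystems. We also show that a polynomial in the creation and annihilation operators commutes with the corresponding Bose--Hubbard Hamiltonian only if it is a polynomial in this Hamiltonian and the number operator.
\end{abstract}

\section{Introduction}
\label{sec:int}

The subject of this paper is the Hamiltonian system on $\C^n\simeq\R^{2n}$ given by
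\begin{equation}
\label{eq:ham}
 H=\sum_{a,b=1}^n A_{ab}\bar\psi_a\psi_b+\frac12\sum_{a=1}^n U_a|\psi_a|^4,
\end{equation}
where $A$ is a Hermitian matrix and $U_1,\ldots,U_n$ are non-zero real numbers of the same sign. Its equations of motion
\begin{equation}
\label{eq:dnls}
 \rmi\dot\psi_a=\sum_{b=1}^n A_{ab}\psi_b+U_a|\psi_a|^2\psi_a
\end{equation}
are known as the discrete nonlinear Schr\"odinger equation, or the discrete self-trapping equation. We associate with $A$ the graph $\cG$ on $\{1,\ldots,n\}$ in which $a\neq b$ are adjacent when $A_{ab}\neq0$. The norm
\[
 N=\sum_{a=1}^n|\psi_a|^2
\]
is a first integral, so the system is integrable for $n=2$.

For $n=3$, chaotic-looking trajectories were found by Eilbeck, Lomdahl and Scott~\cite{ELS} in 1985, and non-integrability for $n\geq3$ has been generally accepted since then, see the survey~\cite{EJ}. The classical results known to us are partial. Hennig et al.~\cite{HGJCC} used the Melnikov method to show homoclinic chaos when a third site is weakly coupled to a dimer. Rothos and Bountis~\cite{RB} treated more sites, again with the coupling as a perturbation. Levi, Petrera and Scimiterna~\cite{LPS} pointed out the lack of a proof for the usual uniform chain, and found an obstruction in a formal multiscale expansion on the infinite lattice. These works do not determine the first integrals of a given finite system~\eqref{eq:dnls}.

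The same question arises for the Bose--Hubbard Hamiltonian $\hat H$. It is obtained from~\eqref{eq:ham} by replacing $\psi_a,\bar\psi_a$ with operators $\hat\psi_a,\hat\psi_a^\dagger$, where $[\hat\psi_a,\hat\psi_b^\dagger]=\delta_{ab}$, and writing the products in normal order. In the same way $N$ gives the number operator $\hat N$. The recent classification of bosonic chains in~\cite{SS} contains the following result.

\begin{theorem}[Sanatani, Shiraishi]
\label{thm:ss}
For the translation invariant periodic Bose--Hubbard chain with $n$ sites, symmetric nearest-neighbour hopping and non-zero interaction, no $k$-local operator with $3\leq k\leq n/2$ commutes with $\hat H$.
\end{theorem}

Here an operator is $k$-local if it is a sum of terms supported on at most $k$ consecutive sites, and $k$ is the least such number.

Our purpose is to settle both questions on an arbitrary graph, without assuming weak coupling, symmetry or locality. If $\cG$ is connected, choose a spanning tree of $\cG$, take one of its leaves as the root, and define the open cone
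\[
 \cC=\bigl\{\psi\in(\C\setminus\{0\})^n:\ |U_a||\psi_a|^2<|U_b||\psi_b|^2
 \text{ whenever $a$ is the parent of $b$}\bigr\}.
\]

\begin{theorem}
\label{thm:main}
Assume that $\cG$ is connected and $n\geq3$. Then there is a Borel set $\cK\subset\cC$, which is a union of $n$-dimensional invariant tori of~\eqref{eq:dnls}, each with all its orbits dense, such that:
\begin{enumerate}
\item $\meas(\cK\cap\{N\leq M\})/\meas(\cC\cap\{N\leq M\})\to1$ as $M\to\infty$, and
\item if $F$ is a $C^1$ first integral defined in a neighbourhood of one of these tori, then on this torus $\rmd F$ is a linear combination of $\rmd H$ and $\rmd N$ with constant coefficients.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
Under the same assumptions:
\begin{enumerate}
\item no $C^1$ first integral is independent of $H$ and $N$ almost everywhere; in particular, the system is not Liouville integrable with $C^1$ integrals independent almost everywhere,
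\item every real-analytic or real-meromorphic first integral on $\R^{2n}$ satisfies $\rmd F\wedge\rmd H\wedge\rmd N\equiv0$, and
\item every first integral meromorphic on the complexified phase space $\C^{2n}$ equals $\Phi(H,N)$ with $\Phi$ meromorphic on $\C^2$.
\end{enumerate}
\end{corollary}

\begin{theorem}
\label{thm:quant}
Assume that $\cG$ is connected and $n\geq3$. Then every polynomial in the operators $\hat\psi_a,\hat\psi_a^\dagger$ which commutes with $\hat H$ belongs to $\C[\hat H,\hat N]$.
\end{theorem}

At large amplitude the first sum in~\eqref{eq:ham} is a perturbation of the second, of relative size $\varepsilon$. Poincar\'e's non-integrability theorem~\cite{Po} does not apply, for two reasons.

First, the perturbation has only finitely many harmonics. Following Kozlov and Treshchev~\cite{KT}, we use secular terms of high order which come from a face of the convex hull of these harmonics. We bound them from below by means of a recursion with positive terms, of the kind known for the semi-standard map~\cite{GP}.

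Secondly, a smooth or analytic first integral need not have an expansion in $\varepsilon$. We therefore work at a fixed $\varepsilon$, with resonances converging to a fixed frequency. This is in the spirit of Siegel's work~\cite{Si} on generic Hamiltonians. To pass from a Taylor coefficient to a fixed value of $\varepsilon$ we use the Remez inequality. Related uses of inequalities for polynomials and analytic functions in small divisor problems appear in~\cite{PM,BC}.

Section~\ref{sec:var} constructs exact and approximate invariant tori. Section~\ref{sec:three} estimates the secular terms. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:smooth}, and Theorem~\ref{thm:quant} in Section~\ref{sec:quant}. We close with examples.

\section{Variational equations along invariant tori}
\label{sec:var}

Changing the sign of $H$ if necessary, we assume that $U=\operatorname{diag}(U_1,\ldots,U_n)$ is positive. For $\varepsilon>0$ put $\psi_a=(I_a/\varepsilon)^{1/2}\rme^{-\rmi\varphi_a}$ and take $t/\varepsilon$ as the new time. Keeping the same letters for the rescaled energy and norm, we have $N=\sum_aI_a$ and
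\begin{equation}
\label{eq:scaled}
 H=h+\varepsilon f,\qquad h=\frac12I\cdot UI,\qquad
 f=\sum_{a,b}A_{ab}\sqrt{I_aI_b}\,\rme^{\rmi(\varphi_a-\varphi_b)}.
\end{equation}
In the variables $(\varphi,I)$ the vector field is $X=J\nabla H$, where $J=\left[\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right]$.

Let $\one=(1,\ldots,1)$ and $\Lambda=\{l\in\Z^n: l\cdot\one=0\}$. For $l\in\Z^n$ we write $|l|=\frac12\sum_a|l_a|$. Denote by $\cA$ the algebra of formal series
\[
 v=\sum_{j\geq0}\ \sum_{l\in\Lambda,\ |l|\leq j}v_{j,l}\,\varepsilon^j\rme^{\rmi l\cdot\theta},
 \qquad \theta\in\T^n.
\]
The degree of a term is its degree in $\varepsilon$, and $v\equiv0\pmod{\varepsilon^m}$ means that $v$ has no terms of degree less than $m$. We write $\av{v}$ for the mean over $\theta$ and $\partial$ for differentiation in $\theta$. Put
\[
 \|v\|_r=\sum_{j,l}|v_{j,l}|r^j,\qquad \tn{v}_r=\|v\|_r+\|\partial v\|_r.
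\]
For vectors and matrices we add the norms of the entries. The norm $\|\cdot\|_r$ is submultiplicative and does not increase when terms are deleted.

Fix a compact set $\Omega\subset(0,\infty)^n$, a compact neighbourhood $\Omega_*$ of it in $\{\omega\in\C^n:\operatorname{Re}\omega_a>0\text{ for all }a\}$, and $\gamma\in(0,1)$. Put $\sigma=(n+1)(n+4)$ and
\[
 \Omega_\gamma=\{\omega\in\Omega:\ |l\cdot\omega|\geq2\gamma|l|^{-n}\text{ for all }l\in\Z^n\setminus\{0\}\}.
\]
As is well known, $\meas(\Omega\setminus\Omega_\gamma)\to0$ as $\gamma\to0$. We shall also use the weaker inequality
\begin{equation}
\label{eq:dio}
 |l\cdot\omega|\geq\gamma|l|^{-\sigma}
\end{equation}
for specified $l\in\Lambda$. Constants denoted by $C$ depend only on $A$, $U$, $\Omega$, $\Omega_*$ and $\gamma$.

For $\omega\in\Omega_*$ let $D=\omega\cdot\partial$, $I^0=U^{-1}\omega$ and $u_0(\theta)=(\theta,I^0)$. A \emph{parametrisation} is a series $u=(\varphi,I)$ such that $u-u_0$ has entries in $\cA$ and vanishes at $\varepsilon=0$. Its residual is
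\[
 R(u)=X(u)-Du=(R_\varphi,R_I).
\]
Thus $R(u)=0$ means that $u$ describes an invariant torus with frequency $\omega$. The variational equations along $u$ are given by the operator $\cL v=X'(u)v-Dv$. We set
\begin{gather*}
 P=\partial\varphi,\qquad L=\partial u,\qquad
 Y=\begin{bmatrix}0\\(P^T)^{-1}\end{bmatrix},\\
 T=P^{-1}H_{II}(u)(P^T)^{-1},\qquad W=I\cdot D\varphi-H(u).
\end{gather*}
All these series have entries in $\cA$, because $\varepsilon\rme^{\rmi(\theta_a-\theta_b)}\in\cA$. The columns of $L$ and $Y$ form a frame, and $L^TJY=\Id$. Expanding the square roots and exponentials in~\eqref{eq:scaled}, we find $\delta\in(0,1)$ such that
\begin{equation}
\label{eq:small}
 r\leq\delta,\qquad \tn{u-u_0}_r\leq\delta
\end{equation}
imply, uniformly in $\omega\in\Omega_*$,
\begin{equation}
\label{eq:bounds}
 \|R(u)\|_r+\|L\|_r+\|P^{-1}\|_r\leq C,\qquad \|U^{-1}T-\Id\|_r\leq\tfrac12.
\end{equation}

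The next two statements are a version of the Newton step of~\cite{LGJV}. We give proofs, since we must allow exact resonances.

\begin{proposition}
\label{pro:frame}
Suppose that $R(u)\equiv0\pmod{\varepsilon^\mu}$, and that $l\cdot\omega\neq0$ for $l\in\Lambda$ with $0<|l|<\mu$. Then
\begin{equation}
\label{eq:frame}
 \cL L\equiv0,\quad \cL Y\equiv LT\pmod{\varepsilon^\mu},
\end{equation}
and $R(u)\equiv L\eta+Y\zeta\pmod{\varepsilon^{2\mu}}$, where
\begin{equation}
\label{eq:zeta}
 \eta=P^{-1}R_\varphi,\qquad \zeta=L^TJR(u)=\partial W-D(P^TI).
\end{equation}
\end{proposition}

\begin{proof}
We have $\cL L=\partial R(u)\equiv0\pmod{\varepsilon^\mu}$. Since $X$ is Hamiltonian,
\begin{equation}
\label{eq:green}
 D(v^TJw)=-(\cL v)^TJw-v^TJ\cL w.
\end{equation}
Hence $S=L^TJL$ satisfies $DS\equiv0\pmod{\varepsilon^\mu}$. Its entries
\begin{equation}
\label{eq:S}
 S_{ab}=\partial_b(I\cdot\partial_a\varphi)-\partial_a(I\cdot\partial_b\varphi)
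\end{equation}
have zero mean, so $S\equiv0\pmod{\varepsilon^\mu}$.

Comparing $\varphi$-components, we can write $\cL Y=LT+YT'$ and $R(u)=L\eta+Y\zeta'$. Formula~\eqref{eq:green} applied to $L^TJY=\Id$ gives $ST+T'=L^TJ\cL Y\equiv0$, and so $T'\equiv0\pmod{\varepsilon^\mu}$. Moreover, $L^TJR(u)=S\eta+\zeta'\equiv\zeta'\pmod{\varepsilon^{2\mu}}$. Finally, $L^TJR(u)=-\partial(H(u))-S\omega$, and~\eqref{eq:S} gives $S\omega=D(P^TI)-\partial(I\cdot D\varphi)$.
\end{proof}

Let $\Pi$ denote the projection onto the harmonics with $l\cdot\omega=0$.

\begin{lemma}
\label{lem:newton}
Let $\mu<\mu'\leq2\mu$. Assume that:
\begin{enumerate}
\item $u$ satisfies~\eqref{eq:small} and $R(u)\equiv0\pmod{\varepsilon^\mu}$, and
\item inequality~\eqref{eq:dio} holds for all $l\in\Lambda$ with $0<|l|<\mu'$, except possibly for some $l$ with $|l|\geq\mu$ and $l\cdot\omega=0$.
\end{enumerate}
Then there is $\Delta\in\cA^{2n}$, with terms of degrees $\mu,\ldots,\mu'-1$ only and with $\av{\Delta_\varphi}=0$, such that
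\[
 R(u+\Delta)\equiv Y\,\partial\Pi W\pmod{\varepsilon^{\mu'}},\qquad
 \tn{\Delta}_r\leq C\mu^{2\sigma+1}\|R(u)\|_r.
\]
Here $Y$ and $W$ are those of $u$. If $\omega$ and $u$ are real, then so is $\Delta$.
\end{lemma}

\begin{proof}
We compute in the space $\cP\subset\cA$ spanned by the terms of degrees $\mu,\ldots,\mu'-1$, deleting higher terms from all products. For $\xi,\chi\in\cP^n$ and $\Delta=L\xi+Y\chi$, Proposition~\ref{pro:frame} gives
\[
 R(u+\Delta)\equiv R(u)+\cL\Delta\equiv L(\eta+T\chi-D\xi)+Y(\zeta-D\chi)\pmod{\varepsilon^{\mu'}}.
\]
On $(1-\Pi)\cP$ the operator $D$ has an inverse of norm at most $C\mu^\sigma$. By~\eqref{eq:bounds}, the operator $\Pi T=U+\Pi(T-U)$ on $\Pi\cP^n$ has an inverse of norm at most $C$. Take
\[
 \chi=D^{-1}(1-\Pi)\zeta+\chi_0,\qquad \xi=D^{-1}(\eta+T\chi)+\xi_0.
\]
Here $\chi_0\in\Pi\cP^n$ is determined by $\Pi(\eta+T\chi)=0$. The term $\xi_0$ does not depend on $\theta$ and is determined by $\av{P\xi}=0$, which is possible as $\av{P}=\Id$.

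The new residual is $Y\Pi\zeta$, and $\Pi\zeta=\partial\Pi W$ by~\eqref{eq:zeta}. We have inverted $D$ twice, and $\partial$ has norm at most $C\mu$ on $\cP$. This gives the estimate. All the operations preserve reality.
\end{proof}

Write $u=u_0+\sum_{j\geq1}\varepsilon^ju_j$ with $u_j=(\varphi^{(j)},I^{(j)})$. In degree $j$ the equation $R(u)=0$ prescribes $DI^{(j)}$ and $D\varphi^{(j)}-UI^{(j)}$ in terms of $u_0,\ldots,u_{j-1}$. If $l\cdot\omega\neq0$ for $0<|l|\leq j$, there is at most one solution with $\av{\varphi^{(j)}}=0$, and it depends holomorphically on $\omega$. These solutions are the Lindstedt coefficients. We put $u^{<m}=\sum_{j<m}\varepsilon^ju_j$.

\begin{proposition}
\label{pro:lind}
There is $\rho\in(0,\delta]$, independent of $m$ and $\omega$, with the following property. If $\omega\in\Omega_*$ satisfies~\eqref{eq:dio} for all $l\in\Lambda$ with $0<|l|<m$, then $u^{<m}$ exists and $\tn{u^{<m}-u_0}_\rho\leq\delta$.
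\end{proposition}

\begin{proof}
Start with $u^{<1}=u_0$ and $r_0=\delta$. Suppose that $\mu=2^i<m$ and $\tn{u^{<\mu}-u_0}_{r_i}\leq\delta(1-1/\mu)$. By~\eqref{eq:bounds}, $\|R(u^{<\mu})\|_r\leq C(r/r_i)^\mu$ for $r\leq r_i$. Apply Lemma~\ref{lem:newton} with $\mu'=\min(2\mu,m)$. In these degrees $\Pi$ is the mean, so $\partial\Pi W$ vanishes. We obtain $u^{<\mu'}=u^{<\mu}+\Delta$ with
\[
 \tn{\Delta}_r\leq C_1\mu^{2\sigma+1}(r/r_i)^\mu,\qquad C_1\geq1.
\]
This is at most $\delta/(2\mu)$ for
\[
 r=r_{i+1}:=r_i\left(\frac{\delta}{2C_1\mu^{2\sigma+2}}\right)^{1/\mu},
\]
so the induction continues. Since $\log(r_i/r_{i+1})=O((i+1)2^{-i})$, the limit $\rho=\lim r_i$ is positive.
\end{proof}

\begin{corollary}
\label{cor:tori}
There is $\varepsilon_0\in(0,\rho/4]$ such that, for $\omega\in\Omega_\gamma$ and $0<\varepsilon\leq\varepsilon_0$, the Lindstedt series parametrises an invariant torus $\Gamma_{\omega,\varepsilon}$ on which all orbits are dense. For fixed $\varepsilon$, the map $(\theta,I^0)\mapsto u(\theta)$ on $\T^n\times U^{-1}\Omega_\gamma$ differs from the identity by a map whose supremum and Lipschitz constant are at most $C\varepsilon$.
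\end{corollary}

\begin{proof}
By Proposition~\ref{pro:lind}, the Fourier coefficients of $u_j$ and $\partial u_j$ have total modulus at most $\delta\rho^{-j}$. As only harmonics with $|l|\leq j$ occur, the sum is analytic in $\theta$ for $\varepsilon<\rho$. It is real and solves $R(u)=0$. The components of $\omega$ are rationally independent, so the orbits are dense.

Inequalities~\eqref{eq:dio} for $0<|l|\leq j$ hold on a complex ball of radius $C^{-1}j^{-n-1}$ around any point of $\Omega_\gamma$. So the same bound on $u_j$ holds on this ball. We use Cauchy's estimate for close pairs of frequencies, and the bound itself for the other pairs. It follows that $u_j$ has Lipschitz constant at most $Cj^{n+1}\rho^{-j}$ on $\T^n\times\Omega_\gamma$. Summation over $j\geq1$ finishes the proof.
\end{proof}

\section{Three-site subsystems}
\label{sec:three}

By a \emph{path} $(a,b,c)$ we mean three distinct vertices with $A_{ab}A_{cb}\neq0$. The vertices $a$ and $c$ may be adjacent. For a fixed path put $\alpha=e_a-e_b$ and $\beta=e_c-e_b$, where $e_1,\ldots,e_n$ is the standard basis. We keep only two terms of $\varepsilon f$ and consider the complex Hamiltonian $K=h+E_1+E_2$, where
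\[
 E_1=\varepsilon A_{ab}\sqrt{I_aI_b}\,\rme^{\rmi\alpha\cdot\varphi},\qquad
 E_2=\varepsilon A_{cb}\sqrt{I_cI_b}\,\rme^{\rmi\beta\cdot\varphi}.
\]
The functions $E_1$ and $E_2$ are multiples of $\bar\psi_a\psi_b$ and $\bar\psi_c\psi_b$, so they Poisson commute. Therefore Hamilton's equations for $K$ give the closed system
\begin{equation}
\label{eq:sub}
 \dot I=-\rmi(\alpha E_1+\beta E_2),\qquad
 \dot E_1=\rmi(\alpha\cdot UI)E_1,\qquad
 \dot E_2=\rmi(\beta\cdot UI)E_2.
\end{equation}

Let $p,q\geq2$ be coprime integers, and put
\begin{equation}
\label{eq:k}
 k=p\alpha+q\beta,\qquad m=|k|=p+q.
\end{equation}
Take $\omega\in\R^n$ such that $k\cdot\omega=0$, while $\nu_1=\alpha\cdot\omega$ and $\nu_2=\beta\cdot\omega$ are non-zero. Let $D$ act on $\C[[z,w]]$ by
\[
 D(z^iw^j)=\rmi(i\nu_1+j\nu_2)z^iw^j.
\]
As $p$ and $q$ are coprime, $i\nu_1+j\nu_2\neq0$ for $0<i+j<m$. Subscripts $ij$ will denote the coefficient of $z^iw^j$. Define polynomials $x(z,w)$ and $y(z,w)$, of degree less than $m$ and without constant terms, by the recursion
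\begin{equation}
\label{eq:rec}
\begin{split}
 (i\nu_1+j\nu_2)^2x_{ij}&=\bigl[(U_a+U_b)z\rme^x+U_bw\rme^y\bigr]_{ij},\\
 (i\nu_1+j\nu_2)^2y_{ij}&=\bigl[U_bz\rme^x+(U_b+U_c)w\rme^y\bigr]_{ij},
\end{split}
\end{equation}
for $0<i+j<m$. Put $B=\alpha z\rme^x+\beta w\rme^y$, and split it by total degree as $B=B_{<m}+B_{\geq m}$. The recursion says that $D^2x=-\alpha\cdot UB_{<m}$ and $D^2y=-\beta\cdot UB_{<m}$. Hence, with $D$ as the time derivative, the series
\begin{equation}
\label{eq:formal}
 I=U^{-1}\omega+\rmi D^{-1}B_{<m},\qquad E_1=-z\rme^x,\qquad E_2=-w\rme^y
\end{equation}
satisfy the last two equations~\eqref{eq:sub} exactly. In the first one, the right-hand side exceeds the left-hand side by $\rmi B_{\geq m}$.

\begin{proposition}
\label{pro:pos}
Let $s_1=(U_a+U_b)/(2\nu_1^2)$ and $s_2=(U_b+U_c)/(2\nu_2^2)$. Then
\[
 [z\rme^x]_{pq}\geq\frac{4U_b}{U_b+U_c}\,\frac{s_1^{p-1}s_2^{q}}{(p-1)q}.
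\]
In particular, $B_{pq}\neq0$.
\end{proposition}

\begin{proof}
By induction on $i+j$, all the coefficients in~\eqref{eq:rec} are non-negative. Thus the term $x^2/2$ of $\rme^x$ gives
\[
 [z\rme^x]_{pq}\geq x_{p-1,0}\,x_{0,q}.
\]
For $w=0$ the first equation~\eqref{eq:rec} reads $\nu_1^2(z\partial_z)^2x=(U_a+U_b)z\rme^x$ in degrees less than $m$. It is solved by $-2\log(1-s_1z)$, so $x_{i0}=2s_1^i/i$. In the same way $y_{0j}=2s_2^j/j$. Comparing the two equations for $i=0$, we get $x_{0j}=U_by_{0j}/(U_b+U_c)$. The inequality follows.
\end{proof}

We return to the full system. We call $(k,\omega)$ a \emph{resonant pair} for the path if $k$ has the form~\eqref{eq:k}, $\omega\in\Omega_*\cap\Q^n$, $k\cdot\omega=0$, and~\eqref{eq:dio} holds for all $l\in\Lambda\setminus\{0,\pm k\}$ with $|l|<2m$. For such a pair $u^{<m}$ exists by Proposition~\ref{pro:lind}. Taking $W$ for $u=u^{<m}$, we define the \emph{secular polynomial}
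\begin{equation}
\label{eq:g}
 g_{k,\omega}(\varepsilon)=\sum_{j=m}^{2m-1}W_{j,k}\,\varepsilon^j.
\end{equation}

\begin{lemma}
\label{lem:lead}
There is $c_0>0$ such that $|W_{m,k}|\geq c_0^m$ for every resonant pair.
\end{lemma}

\begin{proof}
Consider the elements of $\cA$
\[
 z=-\varepsilon A_{ab}\sqrt{I^0_aI^0_b}\,\rme^{\rmi\alpha\cdot\theta},\qquad
 w=-\varepsilon A_{cb}\sqrt{I^0_cI^0_b}\,\rme^{\rmi\beta\cdot\theta}.
\]
Let $\pi:\cA\to\C[[z,w]]$ delete all terms except the multiples of $z^iw^j$ with $i,j\geq0$. This map commutes with $D$.

It is also multiplicative. Indeed, suppose that the product of two terms of $\cA$, with harmonics $l$ and $l'$, is a multiple of $z^iw^j$. Then
\[
 i+j=|l+l'|\leq|l|+|l'|\leq i+j.
\]
So the degrees of the two terms are $|l|$ and $|l'|$, and there is no cancellation in any coordinate of $l+l'$. Thus $l$ and $l'$ are non-negative integer combinations of $\alpha$ and $\beta$, and $\pi$ keeps both terms.

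It follows that $\pi$ kills the contribution of $H-K$ to $X(u)$. Hence, for $u=u^{<m}$, the series $u_0+\pi(u-u_0)$ solves Hamilton's equations for $K$ in degrees less than $m$. Write $\pi E_1(u)=-z\rme^{\tilde x}$ and $\pi E_2(u)=-w\rme^{\tilde y}$, with $\tilde x,\tilde y$ without constant terms. In degrees less than $m$ we get
\[
 D\pi I=\rmi(\alpha z\rme^{\tilde x}+\beta w\rme^{\tilde y}),\quad
 D\tilde x=\rmi\alpha\cdot U(\pi I-I^0),\quad
 D\tilde y=\rmi\beta\cdot U(\pi I-I^0).
\]
Eliminating $\pi I$ gives~\eqref{eq:rec}. So $\tilde x,\tilde y$ agree with $x,y$ in these degrees.

By~\eqref{eq:zeta}, the coefficient of $\varepsilon^m\rme^{\rmi k\cdot\theta}$ in $\zeta$ is $\rmi kW_{m,k}$. In degree $m$, however, $\zeta$ coincides with $R_I$, and thus with $-\varepsilon f_\varphi(u)$. Applying $\pi$, we obtain
\[
 \rmi kW_{m,k}\,\varepsilon^m\rme^{\rmi k\cdot\theta}=\rmi B_{pq}z^pw^q.
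\]
The $a$-th component of this identity gives
\[
 p\,|W_{m,k}|=[z\rme^x]_{pq}\,|A_{ab}|^p|A_{cb}|^q(I^0_aI^0_b)^{p/2}(I^0_cI^0_b)^{q/2}.
\]
As $\Omega_*$ is compact, $s_1$, $s_2$ and the components of $I^0$ are bounded below by a positive constant. Now we apply Proposition~\ref{pro:pos}.
\end{proof}

\section{Smooth first integrals}
\label{sec:smooth}

Until Corollary~\ref{cor:span} we fix $\omega\in\Omega_\gamma$ and a path $(a,b,c)$ such that
\begin{equation}
\label{eq:order}
 \omega_a<\omega_b<\omega_c.
\end{equation}

\begin{proposition}
\label{pro:pairs}
There is a sequence of resonant pairs $(k,\omega')$ for this path with $m=|k|\to\infty$ and $\omega'\to\omega$.
\end{proposition}

\begin{proof}
The number $(\omega_c-\omega_b)/(\omega_b-\omega_a)$ is positive and irrational. Its convergents $p/q$ give primitive vectors~\eqref{eq:k} with $k\cdot\omega=O(1/m)$. Consider the open ball of radius $m^{-2}$ in the hyperplane $k^\perp$, centred at the orthogonal projection of $\omega$. All its points $\omega'$ are within $O(m^{-2})$ of $\omega$. So, for large $m$, they lie in $\Omega_*$ and satisfy $|l\cdot\omega'|\geq\gamma|l|^{-n}$ whenever $0<|l|\leq m^{1/(n+1)}$.

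Now let $l\in\Lambda\setminus\{0,\pm k\}$ and $|l|<2m$. The integer vectors $l$ and $k$ are not parallel, so the projection of $l$ onto $k^\perp$ has Euclidean length at least $1/(2m)$. Hence the part of the ball where $|l\cdot\omega'|\leq m^{-n-4}$ has relative measure $O(m^{-n-1})$. There are $O(m^{n-1})$ such vectors $l$. For large $m$ the rest of the ball is therefore non-empty and open in $k^\perp$, and we choose a rational point $\omega'$ in it. Since $m^{-n-4}\geq|l|^{-\sigma}$ for $|l|>m^{1/(n+1)}$, the pair $(k,\omega')$ is resonant.
\end{proof}

We say that $(\omega,\varepsilon)$ is \emph{good} for the path if such a sequence can be chosen with
\begin{equation}
\label{eq:good}
 |g_{k,\omega'}(\varepsilon)|>(4\varepsilon/\rho)^{2m}
\end{equation}
for all its members. There are countably many resonant pairs, so the good pairs $(\omega,\varepsilon)$ form a Borel set.

\begin{lemma}
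\label{lem:good}
For $\varepsilon_1\leq\varepsilon_0$, the set of $\varepsilon\in(0,\varepsilon_1]$ for which $(\omega,\varepsilon)$ is not good has measure at most $C\varepsilon_1^2$.
\end{lemma}

\begin{proof}
The Remez inequality~\cite[Section~5.1]{BE} implies that
\[
 \max_{[0,\varepsilon_1]}|Q|\leq\left(\frac{4\varepsilon_1}{\meas Z}\right)^m\sup_Z|Q|
\]
for every polynomial $Q$ of degree at most $m$ and every $Z\subset[0,\varepsilon_1]$ of positive measure. For complex $Q$ one applies it to the real part of a suitable unimodular multiple of $Q$.

Take $Q=\varepsilon^{-m}g_{k,\omega'}(\varepsilon)$, and let $Z\subset(0,\varepsilon_1]$ be the set where~\eqref{eq:good} fails. On $Z$ we have $|Q|\leq(16\varepsilon_1/\rho^2)^m$, while $|Q(0)|\geq c_0^m$ by Lemma~\ref{lem:lead}. Thus
\[
 \meas Z\leq\frac{64\varepsilon_1^2}{c_0\rho^2}.
\]
Fix a sequence from Proposition~\ref{pro:pairs}. If $(\omega,\varepsilon)$ is not good, then $\varepsilon$ belongs to all but finitely many of the corresponding sets $Z$. Fatou's lemma gives the result.
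\end{proof}

Now fix $\varepsilon\leq\varepsilon_0$. Let $F$ be a $C^1$ first integral, real or complex valued, in a neighbourhood of $\Gamma_{\omega,\varepsilon}$. Let $u$ be the parametrisation of this torus, and put
\[
 V_F=Y^T\nabla F(u).
\]

\begin{proposition}
\label{pro:V}
We have $L^T\nabla F(u)=0$, and $V_F$ does not depend on $\theta$. Moreover, $V_H=\omega$ and $V_N=\one$.
\end{proposition}

\begin{proof}
The orbits are dense in the torus, so $F(u)$ is constant. This is the first statement. Relations~\eqref{eq:frame} hold for every $\mu$, hence exactly. So, along an orbit, $L\xi+Y\chi$ solves the variational equations if $\chi$ is constant and $\dot\xi=T\chi$. Since $F$ is invariant under the flow, $\rmd F$ takes a constant value on each solution of these equations. Thus $V_F\cdot\chi$ is constant along orbits, and therefore on the torus.

Finally, $V_H=P^{-1}D\varphi=\omega$. Also $P\one=\one$, since all harmonics lie in $\Lambda$, and so $V_N=P^{-1}\one=\one$.
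\end{proof}

\begin{lemma}
\label{lem:obs}
If $(\omega,\varepsilon)$ is good for the path $(a,b,c)$, then $V=V_F$ satisfies
\begin{equation}
\label{eq:slope}
 \frac{V_b-V_a}{\omega_b-\omega_a}=\frac{V_c-V_b}{\omega_c-\omega_b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(k,\omega')$ run through a sequence satisfying~\eqref{eq:good}. Let $u'=u^{<m}$ be the Lindstedt polynomial with frequency $\omega'$, and let $Y'$ be its matrix $Y$. In this proof residuals are taken with frequency $\omega'$. By Proposition~\ref{pro:lind} and~\eqref{eq:bounds},
\[
 \tn{u'-u'_0}_{\rho/2}\leq\delta/2,\qquad \|R(u')\|_{\rho/2}\leq C2^{-m}.
\]
Lemma~\ref{lem:newton} with $\mu=m$ and $\mu'=2m$ gives a real correction $\Delta$ such that $\tn{\Delta}_{\rho/2}\leq Cm^{2\sigma+1}2^{-m}$. For $v=u'+\Delta$ and $g=g_{k,\omega'}$ we have
\begin{equation}
\label{eq:res}
 R(v)=\rmi\bigl(g\,\rme^{\rmi k\cdot\theta}-\bar g\,\rme^{-\rmi k\cdot\theta}\bigr)Y'k+R_*,
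 \qquad R_*\equiv0\pmod{\varepsilon^{2m}}.
\end{equation}
For large $m$, the parametrisation $v$ satisfies~\eqref{eq:small} with $r=\rho/2$, so $\|R(v)\|_{\rho/2}\leq C$. The first term on the right of~\eqref{eq:res} is $Y'$ times a part of the series $\zeta$ of $u'$, so it obeys the same kind of bound. Hence $\|R_*\|_{\rho/2}\leq C$, and at our fixed $\varepsilon$
\begin{equation}
\label{eq:rem}
 \sup_\theta|R_*|\leq C(2\varepsilon/\rho)^{2m}\leq C4^{-m}|g(\varepsilon)|.
\end{equation}

Each Lindstedt coefficient for $\omega'$ tends to the one for $\omega$, and Proposition~\ref{pro:lind} provides a geometric majorant. Thus $v\to u$ and $Y'\to Y$ uniformly in $\theta$. In particular, $F(v)$ is defined for large $m$, and
\[
 V':=(Y')^T\nabla F(v)\longrightarrow V\quad\text{uniformly on }\T^n.
\]

As $F$ is a first integral, $\nabla F(v)\cdot R(v)=-\omega'\cdot\partial(F(v))$. The $k$-th Fourier coefficient of the right-hand side is zero, because $k\cdot\omega'=0$. We substitute~\eqref{eq:res}, divide by $\rmi g$, and use~\eqref{eq:rem}. This gives
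\[
 k\cdot\av{V'}=\frac{\bar g}{g}\;k\cdot\av{V'\rme^{-2\rmi k\cdot\theta}}+O(4^{-m}).
\]
Since $V$ is constant, $\av{V'}\to V$ and $\av{V'\rme^{-2\rmi k\cdot\theta}}\to0$. Therefore $k\cdot V/m\to0$. On the other hand, $k\cdot\omega'=0$ and $\omega'\to\omega$ imply
\[
 \frac km\longrightarrow\frac{(\omega_c-\omega_b)\alpha+(\omega_b-\omega_a)\beta}{\omega_c-\omega_a}.
\]
Orthogonality of $V$ to this limit is exactly~\eqref{eq:slope}.
\end{proof}

Assume now that $\cG$ is connected, and consider the rooted tree which defines $\cC$. Call $(a,b,c)$ a \emph{tree path} if $a$ is the parent of $b$ and $b$ is the parent of $c$.

\begin{corollary}
\label{cor:span}
Suppose that $\omega\in\Omega_\gamma$ satisfies~\eqref{eq:order}, and $(\omega,\varepsilon)$ is good, for every tree path. Then $\rmd F=\lambda\,\rmd H+\lambda'\,\rmd N$ on $\Gamma_{\omega,\varepsilon}$ for some constants $\lambda,\lambda'$.
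\end{corollary}

\begin{proof}
The root is a leaf, so it lies on a single edge. By~\eqref{eq:slope}, the quotient $(V_b-V_a)/(\omega_b-\omega_a)$ has on every edge of the tree the same value $\lambda$ as on this edge. Thus $V_F=\lambda\omega+\lambda'\one$. By Proposition~\ref{pro:V}, the form $\rmd F-\lambda\,\rmd H-\lambda'\,\rmd N$ vanishes on the frame $(L,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O$ be the bounded open set of those $\omega\in(0,\infty)^n$ which satisfy $\sum_a\omega_a/U_a<1$ and increase strictly from parent to child. For a positive integer $s$ choose $\Omega\subset O$ and $\gamma$ so that $\meas\Omega_\gamma\geq(1-1/s)\meas O$.

Let $M$ be a large integer. By Lemma~\ref{lem:good} and Fubini's theorem, the pairs in $\Omega_\gamma\times(0,2/M]$ which fail to be good for some tree path have measure at most $CM^{-2}$. Hence there is $\varepsilon\in[1/M,(1+1/s)/M]$ for which the exceptional frequencies have measure at most $Cs/M$. By Corollary~\ref{cor:tori}, the tori $\Gamma_{\omega,\varepsilon}$ with the remaining frequencies form a Borel subset of $\T^n\times U^{-1}O$. Its relative measure is at least $1-1/s-o(1)$ as $M\to\infty$.

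In the original variables, $\T^n\times U^{-1}O$ is $\cC\cap\{N<1/\varepsilon\}$. This is a subset of $\cC\cap\{N\leq M\}$ of relative measure at least $(1+1/s)^{-n}$. Let $\cK$ be the union of the tori obtained for all $s$ and all sufficiently large $M$. It has the first property, since $s$ is arbitrary. It has the second by Corollary~\ref{cor:span}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first point follows from $\meas\cK>0$.

Let $F$ be a first integral which is locally a quotient of real-analytic functions, possibly complex valued. The set where $F$ is not analytic is closed, invariant and of measure zero. A torus with dense orbits either lies in this set or does not meet it. Hence $\rmd F\wedge\rmd H\wedge\rmd N$ vanishes at almost every point of $\cK$. Being meromorphic, it vanishes identically.

For the third point we treat $\psi$ and $\bar\psi$ as independent variables. Restricting $F$ to the real phase space, we get $\rmd F\wedge\rmd H\wedge\rmd N\equiv0$ on $\C^{2n}$. Take adjacent vertices $a,b$ and the plane $\psi=e_b$, $\bar\psi=\xi e_b+\eta e_a$. On this plane
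\[
 N=\xi,\qquad H=A_{ab}\eta+A_{bb}\xi+\tfrac12U_b\xi^2,
\]
so $(H,N)$ maps it biholomorphically onto $\C^2$. Near each of its points we can complete $H,N$ to coordinates on $\C^{2n}$, and $F$ does not depend on the added coordinates. Thus $F$ restricts to a meromorphic function $\Phi(H,N)$ on the plane, and $F=\Phi(H,N)$ near the plane. By analytic continuation this holds everywhere.
\end{proof}

\section{Commuting operators}
\label{sec:quant}

In this section $\varepsilon=1$, so that $I_a=\bar\psi_a\psi_a$, $E_1=A_{ab}\bar\psi_a\psi_b$ and $E_2=A_{cb}\bar\psi_c\psi_b$.

\begin{proposition}
\label{pro:poly}
Let $F(I,E_1,E_2)$ be a polynomial first integral of~\eqref{eq:sub}. Then $F_0(I)=F(I,0,0)$ satisfies
\begin{equation}
\label{eq:F0}
 (\beta\cdot UI)(\alpha\cdot\nabla F_0)=(\alpha\cdot UI)(\beta\cdot\nabla F_0).
\end{equation}
\end{proposition}

\begin{proof}
Substituting~\eqref{eq:formal} into $F$, we get $DF=-\rmi\nabla_IF\cdot B_{\geq m}$. The coefficient of $z^pw^q$ on the left is zero. Hence
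\[
 \nabla F_0(U^{-1}\omega)\cdot B_{pq}=0.
\]
For $F=K$ this reads $\omega\cdot B_{pq}=0$. As $B_{pq}$ is a combination of $\alpha$ and $\beta$, it is a multiple of $k$, and it is non-zero by Proposition~\ref{pro:pos}. So $k\cdot\nabla F_0=0$ on a dense subset of the real hyperplane $k\cdot UI=0$. Therefore~\eqref{eq:F0} holds on this hyperplane. Different pairs $(p,q)$ give infinitely many hyperplanes, and both sides of~\eqref{eq:F0} are polynomials.
\end{proof}

We write operators in normal order and identify them with polynomials in $\psi,\bar\psi$. For $s\in\R^n$, give $\psi_a$ the weight $\frac12+s_a$ and $\bar\psi_a$ the weight $\frac12-s_a$. The \emph{charge} of a monomial $\bar\psi^\mu\psi^{\mu'}$ is $l=\mu-\mu'\in\Z^n$. Its weight is half its degree minus $s\cdot l$.

Each contraction in a product of operators lowers the weight by one. The terms of a commutator with exactly one contraction give the Poisson bracket, up to a constant factor. Consequently, if two operators commute, then for every $s$ their parts of highest weight Poisson commute.

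\begin{lemma}
\label{lem:top}
Let $\hat F\neq0$ be a polynomial operator commuting with $\hat H$. Then its part of highest degree is a polynomial $F_0(I)$ which satisfies~\eqref{eq:F0} for every path.
\end{lemma}

\begin{proof}
Let $\cS=\{s\in\R^n:|s_i-s_j|<1\text{ for all }i,j\}$. For $s\in\cS$ the highest part of $\hat H$ is $h$. The Poisson bracket with $h$ multiplies the component of charge $l$ by a non-zero constant times $l\cdot UI$. So the highest part of $\hat F$ has charge zero.

The weights of monomials of charge zero do not depend on $s$. Thus the highest part of $\hat F$ is the same polynomial $F_0(I)$, of some weight $d$, for all $s\in\cS$, including $s=0$. Every monomial of $\hat F$ with non-zero charge has weight less than $d$ throughout $\cS$.

For a path $(a,b,c)$ define $s^*$ by $s^*_a=s^*_c=0$, $s^*_b=1$, and $s^*_j=\frac12$ for the other vertices. This is a boundary point of $\cS$, at which the highest part of $\hat H$ is $K$. Near $s^*$, the set $\cS$ is given by $(s-s^*)\cdot\alpha>0$ and $(s-s^*)\cdot\beta>0$.

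By continuity, the highest weight of $\hat F$ at $s^*$ is still $d$. If a monomial of charge $l\neq0$ has this weight at $s^*$, then $(s-s^*)\cdot l>0$ on $\cS$. Hence $l=i\alpha+j\beta$ with $i,j\geq0$. These are integers, as $i=l_a$ and $j=l_c$. Such a monomial is $E_1^iE_2^j$ times a monomial in $I$.

Therefore the highest part of $\hat F$ at $s^*$ is a polynomial $F(I,E_1,E_2)$ with $F(I,0,0)=F_0$, and it Poisson commutes with $K$. The functions $I_1,\ldots,I_n,E_1,E_2$ are algebraically independent, so $F$ is a first integral of~\eqref{eq:sub}. Proposition~\ref{pro:poly} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Lemma~\ref{lem:top}, the rational function
\[
 \frac{\partial F_0/\partial I_a-\partial F_0/\partial I_b}{U_aI_a-U_bI_b}
\]
is the same for any two edges $\{a,b\}$ with a common vertex. As $\cG$ is connected, it is the same for all edges, and $\rmd F_0\wedge\rmd h\wedge\rmd N=0$.

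Choose linear coordinates in $I$-space which are orthonormal for $h$, with the first one proportional to $N$. Then $F_0$ is invariant under rotations of the other $n-1\geq2$ coordinates. So it is a polynomial in $N$ and $h$. By homogeneity, $F_0=\sum_j\lambda_jh^jN^{d-2j}$. The operator $\hat F-\sum_j\lambda_j\hat H^j\hat N^{d-2j}$ commutes with $\hat H$ and has smaller degree than $\hat F$. We conclude by induction on the degree.
\end{proof}

\section{Examples}
\label{sec:ex}

The standard equation is
\[
 \rmi\dot\psi_a=\psi_{a+1}+\psi_{a-1}\pm|\psi_a|^2\psi_a,\qquad a=1,\ldots,n,
\]
with fixed, free or periodic boundary conditions. We can take the path $1,2,\ldots,n$ as the tree, so that
\[
 \cC=\{0<|\psi_1|<\cdots<|\psi_n|\}.
\]
For every $n\geq3$ and either sign, each real-analytic first integral is functionally dependent on the energy and the norm. The same holds on finite connected lattices of any dimension, with any on-site potential and any magnetic fluxes, since these only change $A$. For the periodic quantum chain, Theorem~\ref{thm:quant} describes the commuting polynomial operators of every range, including the ranges $k>n/2$ not covered by Theorem~\ref{thm:ss}.

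If $\cG$ is a complete graph, for instance the triangular trimer, then every ordering of the vertices gives a spanning path. The $n!$ corresponding cones cover the phase space up to a null set. In this case the tori of Theorem~\ref{thm:main} fill a proportion of the whole ball $\{N\leq M\}$ which tends to one.

Finally, let $\cG$ be any finite graph. Connectedness was not used before Corollary~\ref{cor:span}. If $\cG$ contains a path $(a,b,c)$, then Lemma~\ref{lem:good} and Corollary~\ref{cor:tori} give a set of positive measure formed by tori which are good for this path. On these tori, by Proposition~\ref{pro:V} and Lemma~\ref{lem:obs}, the differentials of all $C^1$ first integrals span a space of dimension at most $n-1$. If $\cG$ contains no such path, the system is a product of one-site and two-site systems, which are integrable. Thus, for non-zero $U_a$ of the same sign, system~\eqref{eq:dnls} is Liouville integrable, with integrals independent almost everywhere, if and only if every connected component of $\cG$ has at most two vertices. Coefficients $U_a$ of different signs are not covered, since Proposition~\ref{pro:pos} uses their common sign.

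\end{document}
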